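# Exact 1/q term of the local-field factor G(q) and logarithmic singularity of the exchange-correlation kernel K_xc(r) of the homogeneous electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static local field factor of the electron gas is usually taken to behave as $C(q/k_F)^2+B+O(q^{-2})$ at large wave vector. We show that this expansion misses a term, equal to $2g(0)/(3a_Bq)$ for the density response and to $-2g(0)/(a_Bq)$ for the spin response, where $g(0)$ is the on-top pair distribution. We prove this at any coupling strength, for any number of electrons in a periodic cell, and extend it in closed form to imaginary frequencies of order $q^2$. With the usual passage to the infinite liquid, the new term makes $K_{xc}(r)$ logarithmically singular at the origin. We give an expression for $G(q)$ which includes it and has an analytical Fourier transform.

---

The local field factors of the homogeneous electron gas (HEG) contain all the effects of exchange and correlation on its linear response, and they enter many density functional calculations for real materials. In Hartree atomic units, the density ($s=+1$) and spin ($s=-1$) factors and the corresponding kernels are defined by

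$$\chi_s^{-1}=\chi_0^{-1}-v_c\Big[\frac{1+s}{2}-G_s\Big],\qquad K^{FT}_{xc}=-v_cG_s, \tag{1}$$

where $v_c=4\pi/q^2$, and $\chi_s$ and $\chi_0$ are the interacting and free response functions.

Corradini *et al.* [1] represented the quantum Monte Carlo (QMC) data of Moroni *et al.* [2] by a formula which can be Fourier transformed analytically. Kaplan and Kukkonen [3] improved the fit and treated the spin channel, and Güneş *et al.* [4] recently covered the whole liquid phase. All these forms are built on the limits

$$G_s\sim A_sQ^2\quad(q\to0),\qquad G_s\sim CQ^2+B_s\quad(q\to\infty), \tag{2}$$

with $Q=q/k_F$. The first limit follows from the compressibility and susceptibility sum rules. The second was inferred by Holas [5] from frequency moments, following Niklasson [6] (see Refs. [7–9] for the spin channel, a discussion of the argument, and finite temperature). Its remainder is quoted as $O(Q^{-2})$ [3], and none of the forms of Refs. [1,3,4] has a term of order $1/Q$.

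In this paper we show that such a term exists, and that its coefficient is known exactly:

$$G_s(q)=CQ^2+B_s+\frac{D_s}{Q}+O(Q^{-2+\delta}),\qquad D_+=\frac{2g(0)}{3k_F},\qquad D_-=-\frac{2g(0)}{k_F}, \tag{3}$$

for every $\delta>0$. It comes from pairs of electrons at contact. Kimball [10] showed that these pairs govern the tails of the structure factor and of the momentum distribution, and Ref. [11] rederived his relations from the operator product expansion. Contact terms in the dynamic response are also known for Fermi gases with zero-range forces [12]. These works motivate our calculation. To our knowledge, the coefficients $D_s$ have not been obtained before.

To state the result precisely, consider $N\ge2$ electrons of density $n$ in a periodic cube of volume $\mathcal V$, as in a QMC calculation. Every sum over a wave vector will include a factor $1/\mathcal V$. The Hamiltonian is $H=T+U$, with $T=\sum_jp_j^2/2$ and pair potential $\sum_{\mathbf k\ne0}v_c(k)e^{i\mathbf k\cdot\mathbf r}$. Let $\Psi$ be a normalized antisymmetric eigenstate of energy $E$ and definite total momentum, for instance a ground state. Put $\rho=\sum_js_je^{i\mathbf q\cdot\mathbf r_j}$, with $s_j=1$ for the density and $s_j=\sigma_j^z$ for the spin. Then

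$$\chi_s(\mathbf q,iu)=-\frac2{\mathcal V}\Big\langle\rho\Psi,\frac{H-E}{(H-E)^2+u^2}\,\rho\Psi\Big\rangle . \tag{4}$$

This expression, and those derived from it, are averaged over $\pm\mathbf q$, so that terms odd in $\mathbf q$ drop out.

Let $\epsilon=q^2/2$ and $u=\nu\epsilon$, with $\nu\ge0$ fixed. We prove that, as $q\to\infty$ on the reciprocal lattice of the cell,

$$G_s(\mathbf q,iu)=C(\nu)Q^2+B_s(\nu)+F_s(\nu)\frac{g(0)}q+O(q^{-2+\delta}). \tag{5}$$

In a finite cell $C$ and $B_s$ may depend on the direction $\hat{\mathbf q}$. The function $F_s(\nu)=2\,\mathrm{Re}[f_1(i\nu)+sf_2(i\nu)]$ is universal. With $\lambda=\sqrt{1-2y}$ and principal branches,

$$f_1(y)=-\frac{\lambda(1+y)^3}{3(1-y)^4},\qquad f_2(y)=\frac{(1+y)^2}{2y^2}\Big[\frac{1+y^2}{y}\arctan\frac{1-\lambda}{1+\lambda}-\frac{\lambda(1+y)}{2(1-y)}\Big]. \tag{6}$$

The last bracket is $4y^2/3+O(y^3)$. Hence $f_1(0)=-1/3$ and $f_2(0)=2/3$, and Eq. (3) is the case $\nu=0$.

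The proof uses no expansion in $r_s$. Its error bounds do depend on the cell, however. To apply Eq. (5) to the infinite liquid one must interchange the limits $N\to\infty$ and $q\to\infty$. We assume this interchange, as is customary for the terms $C$ and $B_s$, and do not prove it.

Below, $\lesssim$ denotes an inequality up to a constant independent of the wave vectors, and $\delta>0$ is arbitrarily small. In bounds, $K$ stands for $1+|\mathbf K|$. We put $\Lambda=(1+2T)^{1/2}$ and $W=U-E$. Hardy's inequality gives $\|W\Phi\|\lesssim\|\Lambda\Phi\|$, and hence also $|W|\lesssim\Lambda$.

The first step is to find the wave function when one electron is fast. Define $\Psi_{\mathbf K}=\int d^3r_1\,e^{-i\mathbf K\cdot\mathbf r_1}\Psi$, on which $\mathbf p_1=\mathbf K$, and the contact amplitudes

$$a_j=\Psi|_{\mathbf r_1=\mathbf r_j}=\sum_{\mathbf K}e^{i\mathbf K\cdot\mathbf r_j}\Psi_{\mathbf K},\qquad j\ge2 .$$

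Coulomb eigenfunctions are Lipschitz continuous [13]. Indeed, dividing $\Psi$ by $\exp(\frac12\sum_{i<j}r_{ij})$, with each $r_{ij}$ smoothly cut off, leaves an elliptic equation with bounded coefficients. Thus $a_j$ has finite kinetic energy. By definition $(N-1)\|a_2\|^2=ng(0)$, and antisymmetry gives $s_1s_2a_2=sa_2$.

If $H'$ is the Hamiltonian of electrons $2,\dots,N$, the Schrödinger equation reads

$$\Big(\frac{K^2}2+H'-E\Big)\Psi_{\mathbf K}=-\sum_{j\ge2}\sum_{\mathbf K'\ne\mathbf K}v_c(\mathbf K-\mathbf K')\,e^{-i(\mathbf K-\mathbf K')\cdot\mathbf r_j}\Psi_{\mathbf K'} . \tag{7}$$

For large $K$, the operator $\Lambda^2(K^2/2+H'-E)^{-1}$ is uniformly bounded. Since $T\Psi$ is normalizable, $\|\Psi_{\mathbf K}\|\lesssim K^{-2}$ and $\sum_{\mathbf K}\|\Psi_{\mathbf K}\|<\infty$. The right side of Eq. (7) therefore has norm $\lesssim K^{-2}+K\sup_{K'>K/2}\|\Psi_{\mathbf K'}\|$. Two iterations, together with $\Lambda\gtrsim K$, give

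$$\|\Lambda^m\Psi_{\mathbf K}\|\lesssim K^{m-4},\qquad0\le m\le2 . \tag{8}$$

We can now replace $v_c(\mathbf K-\mathbf K')$ by $v_c(K)$ in Eq. (7), with an error $O(K^{-3+\delta})$. The right side becomes $-v_c(K)\sum_je^{-i\mathbf K\cdot\mathbf r_j}a_j$. Denote by $\boldsymbol\xi=(\boldsymbol\xi_2,\dots,\boldsymbol\xi_N)$ the momenta in $a_j$, and by $a_j^K$ the part of $a_j$ with $|\boldsymbol\xi|<K/2$. Then $\|a_j-a_j^K\|\lesssim1/K$, and

$$(K^2/2+H'-E)\,e^{-i\mathbf K\cdot\mathbf r_j}a_j^K=K^2e^{-i\mathbf K\cdot\mathbf r_j}a_j+O(K).$$

It follows that the function

$$\Psi^\infty_{\mathbf K}=-\frac{4\pi}{K^4}\sum_{j\ge2}e^{-i\mathbf K\cdot\mathbf r_j}a_j^K\qquad(\Psi^\infty_{0}=0) \tag{9}$$

satisfies

$$\|\Lambda^m(\Psi_{\mathbf K}-\Psi^\infty_{\mathbf K})\|\lesssim K^{m-5+\delta},\qquad0\le m\le2 . \tag{10}$$

In the $j$th term of Eq. (9), electron $j$ has momentum $-\mathbf K+\boldsymbol\xi_j$ and every other electron $l\ge2$ has momentum $\boldsymbol\xi_l$. Different terms thus have disjoint supports in momentum space. Since $\||\boldsymbol\xi|a_j\|$ is finite, we may set $\boldsymbol\xi=0$ in any factor that varies on the scale $K$, and replace $a_j^K$ by $a_j$, with a relative error $O(1/K)$.

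The second step is to expand the frequency moments. They involve the pair function

$$\sigma_s(\mathbf k)=(N-1)\langle s_1s_2e^{i\mathbf k\cdot(\mathbf r_1-\mathbf r_2)}\rangle=(N-1)\sum_{\mathbf K}\langle\Psi_{\mathbf K+\mathbf k},s_1s_2e^{-i\mathbf k\cdot\mathbf r_2}\Psi_{\mathbf K}\rangle .$$

In the half space $|\mathbf K|\le|\mathbf K+\mathbf k|$ we replace the bra by Eq. (9), with a total error $O(k^{-5+\delta})$. The terms $j\ne2$ select the part of $\Psi_{\mathbf K}$ with $p_j>|\mathbf K+\mathbf k|/2$. Its norm is $\lesssim K^{-3}/|\mathbf K+\mathbf k|$, so these terms also sum to $O(k^{-5+\delta})$. To the same accuracy, the term $j=2$ sums to $-4\pi s\|a_2\|^2/k^4$. The other half space contributes equally, and we recover Kimball's relation with an error bound:

$$\sigma_s(\mathbf k)=-8\pi s\,ng(0)/k^4+O(k^{-5+\delta}). \tag{11}$$

The first and third moment sum rules [14] state that $M_m=N^{-1}\langle\rho\Psi,(H-E)^m\rho\Psi\rangle$ obeys

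$$M_1=\epsilon,\qquad M_3=\epsilon^3+3\epsilon q^2t_2+q^2(\ell+\ell_s). \tag{12}$$

Here $t_m=\langle(\hat{\mathbf q}\cdot\mathbf p_1)^m\rangle$ and

$$\ell=-2\pi\sum_{\mathbf k\ne0}(\hat{\mathbf q}\cdot\hat{\mathbf k})^2\sigma_+(\mathbf k),\qquad\ell_s=2\pi\sum_{\mathbf k\ne0}(\hat{\mathbf q}\cdot\hat{\mathbf k})^2\sigma_s(\mathbf k-\mathbf q).$$

With $\Phi^{(j)}=\hat{\mathbf q}\cdot\mathbf p_j\Psi$, a double commutator also gives $\ell=\langle\Phi^{(1)},(H-E)\Phi^{(1)}\rangle$.

In $\ell_s$ we write $(\hat{\mathbf q}\cdot\hat{\mathbf k})^2=1-\sin^2\vartheta$ and use $\sum_{\mathbf k}\sigma_s(\mathbf k)=sng(0)$. Because $\sin^2\vartheta\le\min(|\mathbf k-\mathbf q|^2/q^2,1)$, we may insert Eq. (11) in the remaining sum and replace it by an integral, with an error $O(q^{-2+\delta})$. The integral is $(2\pi)^{-3}\int d^3k\,\sin^2\vartheta/|\mathbf k-\mathbf q|^4=1/(16q)$, so that

$$\ell_s=s\,ng(0)\,(2\pi+\pi^2/q)+O(q^{-2+\delta}). \tag{13}$$

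The sum rules enter through the identity

$$\frac{\Delta^2\omega}{\omega^2+u^2}=\Delta\,\omega-\omega(\omega^2-\epsilon^2)+(\omega-\epsilon)^2h(\omega),$$

where $\Delta=\epsilon^2+u^2$ and

$$h(\omega)=\frac{\omega(\omega+\epsilon)^2}{\omega^2+u^2}=\omega+2\epsilon+\frac12\sum_{z=\pm iu}\frac{(\epsilon+z)^2}{\omega-z}. \tag{14}$$

Since $(H-E-\epsilon)\rho\Psi=q\sum_js_je^{i\mathbf q\cdot\mathbf r_j}\Phi^{(j)}\equiv Y$, we have exactly

$$-\frac{\Delta^2\chi_s}{2n}=\epsilon\Delta-3\epsilon q^2t_2-q^2(\ell+\ell_s)+Z,\qquad Z=\frac1N\langle Y,h(H-E)Y\rangle . \tag{15}$$

The new term is of order $q$ in this equation, and we shall evaluate $Z$ up to $O(q^\delta)$.

The third step is to remove the interaction from the intermediate states. These have total momentum $\mathbf q+O(1)$, so both $T$ and $H-E$ are $\gtrsim q^2$ on them. In this range $|h^{(m)}(\omega)|\lesssim\omega^{1-m}$. With $R=(H-E-z)^{-1}$ and $R_0=(T-z)^{-1}$, we have

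$$R=R_0-R_0WR_0+R_0WRWR_0,\qquad R_0e^{i\mathbf q\cdot\mathbf r_j}=e^{i\mathbf q\cdot\mathbf r_j}\frac{\mu_j}{\epsilon-z},$$

where $\mu_j=(\epsilon-z)/(\epsilon-z+\mathbf q\cdot\mathbf p_j+T)$ is bounded. Hardy's inequality gives $\|WR_0Y\|\lesssim1/q$. As $\|R\|\lesssim q^{-2}$, the last term of $R$ contributes $O(1)$ to $Z$.

The terms of $Z$ linear in $W$ are constant multiples of

$$q^2\big\langle s_ie^{i\mathbf q\cdot\mathbf r_i}\mu_i^*\Phi^{(i)},\,Ws_je^{i\mathbf q\cdot\mathbf r_j}\mu_j\Phi^{(j)}\big\rangle,$$

with $\mu$ replaced by 1 for the term $\omega$ of Eq. (14). Equation (8) gives $\|(\mu\Phi)_{\mathbf K}\|\lesssim K^{-3}$ and $\|(W\mu\Phi)_{\mathbf K}\|\lesssim K^{-2+\delta}$. For the latter bound we treat the interactions of electron 1 as in Eq. (7), and the others by Hardy's inequality. The terms $i\ne j$ are therefore $\lesssim q^2\sum_{\mathbf K}|\mathbf K+\mathbf q|^{-3}K^{-2+\delta}=O(q^\delta)$.

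For $i=j=1$ put $\mu_1=1+\eta$, so that $|\eta|\lesssim\min(\Lambda/q,1)$. By $|W|\lesssim\Lambda$, the part quadratic in $\eta$ is $\lesssim\sum_{\mathbf K}\min(K^{-3},q^2K^{-5})=O(\ln q)$. In the part linear in $\eta$, write $\eta=-\mathbf q\cdot\mathbf K/(\epsilon-z)+\eta'$. The first piece gives a term odd in $\mathbf q$. The second obeys $|\eta'|\lesssim\Lambda^2/q^2$, and also $|\eta'|\lesssim K/q$ for $K>q$. It contributes $\lesssim\sum_{\mathbf K}\min(K^{-3+\delta},qK^{-4+\delta})=O(q^\delta)$. Collecting the terms with $\eta=0$, we find

$$Z=\frac1N\langle Y,h(T)Y\rangle+q^2h'(\epsilon)\langle\Phi^{(1)},W\Phi^{(1)}\rangle+O(q^\delta). \tag{16}$$

The fourth step is to evaluate $N^{-1}\langle Y,h(T)Y\rangle$. Its diagonal part, $i=j$, is $\langle(\mathbf q\cdot\mathbf K)^2h(\epsilon+\mathbf q\cdot\mathbf K+T)\rangle$. From $h$ we subtract

$$h(\epsilon)+h'(\epsilon)(\mathbf q\cdot\mathbf K+T)+\tfrac12h''(\epsilon)(\mathbf q\cdot\mathbf K)^2 .$$

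Together with the second term of Eq. (16), the subtracted terms give $q^2t_2h(\epsilon)+q^2\ell h'(\epsilon)+\frac12q^4t_4h''(\epsilon)$.

Call $\mathcal R(\mathbf K,T)$ the remainder, including the factor $(\mathbf q\cdot\mathbf K)^2$ and averaged over $\pm\mathbf q$. Taylor's formula gives

$$|\mathcal R|\lesssim K^2\Lambda^2\min(\Lambda^2,q^2),\qquad|\partial_T\mathcal R|\lesssim K^2\min(\Lambda^2,q^2).$$

We now replace $\Psi$ by $\Psi^\infty$, set $\boldsymbol\xi=0$ (so that $T=K^2$), and turn the sum into an integral. By Eqs. (8) and (10), each operation costs $\lesssim\sum_{\mathbf K}\min(K^{-3+\delta},q^2K^{-5+\delta})=O(q^\delta)$. The remainder therefore contributes $ng(0)I_1$, with

$$I_1=16\pi^2\int\frac{d^3K}{(2\pi)^3}\frac{\mathcal R(\mathbf K,K^2)}{K^8}. \tag{17}$$

With $\mathbf K'=\mathbf K+\mathbf q$, the off-diagonal part is

$$(N-1)q^2\sum_{\mathbf K}\big\langle\Phi^{(2)}_{\mathbf K'},\,s_1s_2e^{-i\mathbf q\cdot\mathbf r_2}\,h\,\Phi^{(1)}_{\mathbf K}\big\rangle .$$

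Here $h$ is taken at the kinetic energy of the intermediate state, in which electron 1 has momentum $\mathbf K'$ and the others have the momenta of the ket. Thus $h\lesssim(q+\Lambda_{\rm bra})(q+\Lambda_{\rm ket})$.

Let $K_>\ge q/2$ and $K_<$ be the larger and the smaller of $K$ and $K'$. In the factor carrying $K_>$ we replace $\Psi$ by $\Psi^\infty$, and in its term $j=2$ we set $\boldsymbol\xi=0$. By Eqs. (8) and (10) the error is $\lesssim q^2\sum_{\mathbf K}K_>^{-2+\delta}K_<^{-3}=O(q^\delta)$.

The terms $j\ne2$ are negligible. If $K_>=K'$, they carry the factor $\hat{\mathbf q}\cdot\boldsymbol\xi_2$ and obey the bound just given. If $K_>=K$, the ket, including $h$, has norm $\lesssim1/K$, and its part with $|\boldsymbol\xi|\ge q/4$ is smaller by a factor $1/q$. The rest of the ket selects components of the bra in which both $p_2$ and $p_j$ exceed $q/4$. These components have norm $\lesssim K'^{-3+\delta}/q$. For $\Psi-\Psi^\infty$ this follows from Eq. (10) with $m=2$. For $\Psi^\infty$ it holds because at least one of the two momenta is a component of $\boldsymbol\xi$. The total is $\lesssim q\sum_{K>K'}K^{-1}K'^{-3+\delta}=O(q^\delta)$.

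Setting $d=(K^2+K'^2)/2$, we are left with

$$4\pi s(N-1)q\Big[\sum_{K\le K'}\frac{\mathbf q\cdot\mathbf K'}{K'^4}h(d)\,\Gamma_1(\mathbf K)-\sum_{K>K'}\frac{\mathbf q\cdot\mathbf K}{K^4}h(d)\,\Gamma_2(\mathbf K')^*\Big], \tag{18}$$

where

$$\Gamma_i(\mathbf K)=\langle a_2,e^{i\mathbf K\cdot\mathbf r_2}\Phi^{(i)}_{\mathbf K}\rangle=(-1)^i\,4\pi\|a_2\|^2\,\frac{\hat{\mathbf q}\cdot\mathbf K}{K^4}+\hat{\mathbf q}\cdot\mathbf b_i(\mathbf K).$$

At $\mathbf K=0$ the first term is omitted. The vectors $\mathbf b_i$ do not depend on $\mathbf q$, and $|\mathbf b_i|\lesssim K^{-4+\delta}$. This follows from Eq. (10), since the terms $j\ne2$ of Eq. (9) overlap only the part of $a_2$ with momenta above $K/2$.

In Eq. (18) the coefficient of $\hat{\mathbf q}\cdot\mathbf b_i$ is a constant times $q$, plus $O(\min(K_<,q))$. The $\mathbf b_i$ therefore contribute a term odd in $\mathbf q$, plus $O(q^\delta)$. The rest of Eq. (18) is a Riemann sum for $s\,ng(0)I_2$, with

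$$I_2=-16\pi^2\,\mathrm P\!\!\int\frac{d^3K}{(2\pi)^3}\frac{(\mathbf q\cdot\mathbf K)(\mathbf q\cdot\mathbf K')}{K^4K'^4}\,h(d). \tag{19}$$

The leading singularities at $\mathbf K=0$ and $\mathbf K'=0$ are odd. Multiplied by a smooth radial cutoff of radius $q/4$, they drop out of both the sum and the principal value. What remains has gradient $\lesssim\min(K_<^{-3},q^2K_<^{-5})$, so the sum and the integral differ by $O(\ln q)$.

The last step is to compute $I_1$ and $I_2$. We split the integrands and take the Hadamard finite part of each piece, denoted by $\int$ with measure $d^3K/(2\pi)^3$. Pure powers then integrate to zero. No logarithms occur, because all terms of degree $-3$ are odd.

Put $k=q/2$, $\kappa=\sqrt{k^2-z}$ and $\theta=\arctan(k/\kappa)$. Note that $d-z=|\mathbf K+\mathbf q/2|^2+\kappa^2$. In real space, $(K^2+\kappa^2)^{-1}$ becomes $e^{-\kappa r}/4\pi r$, and $K^{-2m}$ becomes $(-1)^{m-1}r^{2m-3}/[4\pi(2m-2)!]$. For $J_m(z)=\int K^{-2m}/(d-z)$ this gives

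$$J_1=\frac{\theta}{4\pi k},\qquad J_m=\frac{(-1)^{m-1}\sin[(2m-2)\theta]}{8\pi k(m-1)(\epsilon-z)^{m-1}}\quad(m\ge2). \tag{20}$$

Only the poles of $h$ contribute to $I_1$. Using $\mathbf q\cdot\mathbf K=(d-z)-(K^2+\epsilon-z)$, we obtain

$$I_1=8\pi^2\sum_z(\epsilon+z)^2\big[(\epsilon-z)^2J_4+2(\epsilon-z)J_3+J_2\big]=2\pi q\sum_zf_1(z/\epsilon). \tag{21}$$

For $I_2$, put $X=K^2K'^2$, so that $-(\mathbf q\cdot\mathbf K)(\mathbf q\cdot\mathbf K')=X+\epsilon^2-d^2$. The same real-space transforms give

$$\int\frac1X=\frac1{8q},\qquad\int\frac{d^2}{X^2}=\frac1{16q},\qquad\int\frac dX=\int\frac1{X^2}=\int\frac d{X^2}=\int\frac{d^3}{X^2}=0 .$$

The part $d+2\epsilon$ of $h(d)$ thus contributes $\pi^2q$. For the poles, the identity $2d/X=K^{-2}+K'^{-2}$ gives

$$L\equiv\int\frac1{X(d-z)}=\frac{J_1(z)-J_1(0)}z,\qquad z^2\!\int\frac1{X^2(d-z)}=\int\frac{d^2}{X^2(d-z)}=\frac{J_2+L}2 .$$

Hence

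$$I_2=\pi^2q+8\pi^2\sum_z(\epsilon+z)^2\,\frac{(\epsilon^2+z^2)L+(\epsilon^2-z^2)J_2}{2z^2}=\pi^2q+2\pi q\sum_zf_2(z/\epsilon), \tag{22}$$

where the case $z=0$ follows by continuity.

In Eq. (15), the term $\pi^2q$ cancels the $\pi^2/q$ term of $\ell_s$. Altogether,

$$\begin{aligned}-\frac{\Delta^2\chi_s}{2n}={}&\epsilon\Delta+q^2t_2[h(\epsilon)-3\epsilon]+\tfrac12q^4t_4h''(\epsilon)+q^2\ell\,[h'(\epsilon)-1]\\&-2\pi s\,ng(0)\,q^2+2\pi ng(0)F_s(\nu)\,q+O(q^\delta).\end{aligned} \tag{23}$$

The free response has the same expansion, with the free moments $t_m^0$ and without the terms in $\ell$ and $g(0)$. Inverting both expansions and inserting them in Eq. (1) gives Eq. (5). This completes the proof.

Two known results provide checks. At $\nu=0$ we have $h(\epsilon)=4\epsilon$, $h'(\epsilon)=0$ and $h''(\epsilon)=2/\epsilon$, so that

$$C=\frac{k_F^2(t_2-t_2^0)}{4\pi n},\qquad B_s=\frac{1+s}2-sg(0)-\frac{\ell}{2\pi n}+\frac{t_4-t_2^2-t_4^0+(t_2^0)^2}{\pi n}. \tag{24}$$

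In the isotropic liquid $\ell=2\pi n[1-g(0)]/3$. Equation (24) then reproduces the coefficients of Holas [5] and the relation $B_-=B_++2g(0)-1$ [3,7].

The second check tests the new term itself. Expanding Eq. (6) at large $\nu$, the terms of order $\nu^{-1/2}$ cancel in the density channel, and

$$F_+(\nu)=-\frac\pi2+\frac{46}{15}\,\nu^{-3/2}+O(\nu^{-2}).$$

The $\nu^{-3/2}$ term gives a contribution to the kernel which does not depend on $q$. Continued to real frequency, it reads

$$\mathrm{Im}\,K^{FT}_{xc}=-2g(0)\,\frac{23\pi}{15}\,\omega^{-3/2}. \tag{25}$$

For $g(0)=1/2$ this is the high-frequency tail that follows from the second-order calculation of Glick and Long, as used by Gross and Kohn [15]. That calculation was done directly for the infinite gas, so the agreement also supports the interchange of limits.

We now turn to real space, for the infinite liquid. The remainder in Eq. (3) gives an integrable contribution to $K^{FT}_{xc}$, and $q^{-3}$ transforms into $-(\ln r)/2\pi^2$. The density kernel at short distance is therefore

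$$K_{xc}(r)=-\frac{4\pi C}{k_F^2}\delta^3(\mathbf r)-\frac{B_+}r+\frac{4g(0)}{3\pi}\ln(k_Fr)+\text{a continuous function}. \tag{26}$$

For the spin kernel, $B_+$ is replaced by $B_-$ and the coefficient of the logarithm is $-4g(0)/\pi$.

This singularity can be included without losing the analytical transform, and without any new fitted parameter. We take

$$G_+(q)=CQ^2+\frac{B_+Q^2}{\gamma+Q^2}+\alpha Q^4e^{-\beta Q^2}+\frac{D_+Q^4}{(4+Q^2)^{5/2}} . \tag{27}$$

The first three terms are those of Ref. [1], with $\gamma=B_+/(A_+-C)$, $\alpha=1.5A_+/(r_s^{1/4}B_+\gamma)$ and $\beta=1.2/(B_+\gamma)$. The last term is $O(Q^4)$ at small $Q$ and $D_+/Q+O(Q^{-3})$ at large $Q$. Equation (27) thus has all four coefficients $A_+$, $C$, $B_+$ and $D_+$ correct. The crossover scale $2k_F$ in the last term is a choice, and is not fixed by Eq. (3).

The transform of $(q^2+m^2)^{-3/2}$ is $\mathrm K_0(mr)/2\pi^2$, where $\mathrm K_l$ denotes a modified Bessel function. Differentiating with respect to $m$, and putting $x=k_Fr$, we obtain

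$$\begin{aligned}K_{xc}(r)={}&-\frac{4\pi C}{k_F^2}\delta^3(\mathbf r)-B_+\frac{e^{-\sqrt\gamma\,x}}r+\frac{\alpha k_F}{4\sqrt\pi\,\beta^{5/2}}\Big(\frac{x^2}{2\beta}-3\Big)e^{-x^2/4\beta}\\&-\frac{4g(0)}{3\pi}\Big[\mathrm K_0(2x)-\frac{2x}3\mathrm K_1(2x)\Big].\end{aligned} \tag{28}$$

This kernel has all three singular terms of Eq. (26), and it decays exponentially without oscillations. The last term of Eq. (27), with the appropriate $D_s$, can equally be added to the forms of Refs. [3,4].

To estimate the size of the effect, we take $g(0)$ from Ref. [16], as quoted in Ref. [3], and $B_+$ from Ref. [2]:

| $r_s$ | $g(0)$ | $B_+$ | $D_+$ | $B_-$ | $D_-$ |
|---|---|---|---|---|---|
| 2 | 0.147 | 0.83 | 0.10 | 0.12 | −0.31 |
| 5 | 0.039 | 0.96 | 0.067 | 0.04 | −0.20 |
| 10 | 0.009 | 1.03 | 0.031 | 0.05 | −0.094 |

The last term of Eq. (27) never exceeds $0.144D_+$. At these densities it shifts the curve of Ref. [1] by less than 0.015, and we do not claim a better fit to QMC data at intermediate $q$. The effect is relatively much larger in the spin channel, where $|D_-|/Q$ exceeds the constant $B_-$ up to $Q\approx2.5$ at $r_s=2$ and up to $Q\approx5$ at $r_s=5$.

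In conclusion, we have found the term that follows $CQ^2+B_s$ in the large-$q$ expansion of the density and spin local field factors, together with its frequency dependence. It is of order $1/q$ and is fixed by $g(0)$ alone. The expansion is proved for every periodic cell at any coupling, and carries over to the infinite liquid under the usual interchange of limits. It implies a logarithmic singularity of $K_{xc}(r)$ which the parametrizations of Refs. [1,3,4] lack, and which Eqs. (27) and (28) include in closed form in both spaces.

---

[1] M. Corradini, R. Del Sole, G. Onida, and M. Palummo, Phys. Rev. B **57**, 14569 (1998).

[2] S. Moroni, D. M. Ceperley, and G. Senatore, Phys. Rev. Lett. **75**, 689 (1995).

[3] A. D. Kaplan and C. A. Kukkonen, Phys. Rev. B **107**, L201120 (2023); see Eqs. (11)–(16) of arXiv:2303.08626.

[4] M. H. Güneş, Y. Yang, V. Gorelov, M. A. Morales, M. Gatti, L. Reining, and S. Zhang, arXiv:2609.10006 and arXiv:2610.40093.

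[5] A. Holas, in *Strongly Coupled Plasma Physics*, edited by F. J. Rogers and H. E. DeWitt (Plenum, New York, 1987), p. 463.

[6] G. Niklasson, Phys. Rev. B **10**, 3052 (1974).

[7] X. Zhu and A. W. Overhauser, Phys. Rev. B **30**, 3158 (1984).

[8] J. Toulouse, Phys. Rev. B **72**, 035117 (2005).

[9] P.-C. Hou *et al.*, Phys. Rev. B **106**, L081126 (2022); T. Dornheim, P. Tolias, Zh. A. Moldabekov, and J. Vorberger, arXiv:2408.04669.

[10] J. C. Kimball, Phys. Rev. A **7**, 1648 (1973); J. Phys. A **8**, 1513 (1975).

[11] J. Hofmann, M. Barth, and W. Zwerger, Phys. Rev. B **87**, 235125 (2013).

[12] D. T. Son and E. G. Thompson, Phys. Rev. A **81**, 063634 (2010); J. Hofmann and W. Zwerger, Phys. Rev. X **7**, 011022 (2017).

[13] T. Kato, Commun. Pure Appl. Math. **10**, 151 (1957). The short argument is that of M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and T. Østergaard Sørensen, Ann. Henri Poincaré **2**, 77 (2001).

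[14] R. D. Puff, Phys. Rev. **137**, A406 (1965); B. Goodman and A. Sjölander, Phys. Rev. B **8**, 200 (1973). Equation (12) is obtained from the double commutators $[\rho^\dagger,[H,\rho]]$ and $[\dot\rho^\dagger,[H,\dot\rho]]$.

[15] A. J. Glick and W. F. Long, Phys. Rev. B **4**, 3455 (1971); E. K. U. Gross and W. Kohn, Phys. Rev. Lett. **55**, 2850 (1985).

[16] J. P. Perdew and Y. Wang, Phys. Rev. B **46**, 12947 (1992).
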